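\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\Sect}{Sect.~}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{mydef}{Definition}[section]
\newtheorem{theo}[mydef]{Theorem}
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{corol}[mydef]{Corollary}

\title{Local observables of a quantum field theory\\ that have no local measurement scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every observable in quantum mechanics can be measured by coupling the system to a probe. For the free scalar field this remains true when the probe is coupled locally and causally, in the sense of Fewster and Verch, and for an arbitrarily short time. Fewster, Jubb and Ruep asked whether there is a corresponding theorem for general quantum field theories. We show that there is not. Our main example is the theory generated by a chiral stress-energy tensor of central charge $c\ge25$. If a diffeomorphism $\gamma$ moves some point by more than $2\tau$, then no coupling of duration $\tau$, to any probe in any state, induces an observable at norm distance less than $1/2$ from the local observable $\re U(\gamma)$. Weak approximation is possible, but only with divergent pointer variance. The threshold is sharp: if $\gamma$ moves every point by less than $2\tau$, there is an exact scheme. It follows that measurements of the local energy obey a time--energy uncertainty relation. The proof turns the screening charges of Liouville theory into a record that no local coupling can erase. We also give, in every dimension, a locally covariant theory in which even weak approximation fails.
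\end{abstract}

\noindent{\it Keywords}: local measurement schemes, induced observables, Virasoro nets, screening charges, time--energy uncertainty relation

\section{Introduction}

A quantum theory names its observables, but does not by itself say how they are measured. Quantum measurement theory fills part of this gap with the notion of a measurement scheme. The system is coupled to a probe in a known state $\sigma$, a pointer observable $B$ of the probe is read, and the mean reading is the expectation value of an induced observable $\varepsilon_\sigma(B)$ of the system. In quantum mechanics, the Stinespring theorem supplies a scheme for every observable~\cite{Busch}. Similar dilations exist for local von Neumann algebras~\cite{OO}, but they ignore causal propagation within the interaction region, and general local operations allow superluminal signalling~\cite{Sorkin}.

Fewster and Verch (FV) removed this defect by requiring the probe and the coupled combination to be quantum field theories (QFTs), with the coupling confined to a compact set~\cite{FV}. Such schemes are causal~\cite{BFR}, but it is no longer clear that there are enough of them. Fewster, Jubb and Ruep~\cite{FJR} proved that every observable of a linear scalar field, localized in a precompact region $N$, is a limit of observables induced with coupling in $N$. They ended by asking for an analogue of the Stinespring theorem that would give exact or asymptotic schemes for the local observables of a general QFT.

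Later work has pointed towards a positive answer. For the scalar field, Mandrysch and Navascu\'es realized Gaussian measurements~\cite{MN}. Fewster obtained exact schemes for all local observables, by exchanging system and probe between two Cauchy surfaces that may be arbitrarily close~\cite{Fewster}. Mandrysch, Simmons and Navascu\'es showed that every local measurement can be approximated by non-demolition schemes~\cite{MSN}. Graham and Rejzner have developed the framework for interacting fields~\cite{GR}. For separated quantum mechanical systems, Vaidman had already shown that nonlocal observables can be measured instantaneously if the state may be destroyed~\cite{Vaidman}. The known prohibitions, such as those of~\cite{Sorkin,BGKP,MSN}, concern what a measurement does to the state.

This paper answers the question in the negative. We place no condition on the state left behind, and we allow every probe and every FV coupling. The main example is a standard one: the net generated by a chiral stress-energy tensor $T$ of central charge $c\ge25$, on two-dimensional Minkowski spacetime. Let $U(\gamma)$ be the local unitary that implements a compactly supported diffeomorphism $\gamma$ of the line, and put
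\[
A=\re U(\gamma),\qquad |\gamma|=\sup_u|\gamma(u)-u| .
\]
For instance, $A$ could be $\cos T(f)$. This observable can be localized in an arbitrarily thin time slab. We prove the following for couplings of duration $\tau$.
\begin{enumerate}
\item If $|\gamma|>2\tau$, every induced observable obeys $\|\varepsilon_\sigma(B)-A\|\ge\frac12$. Moreover, along any weak asymptotic scheme for $A$ with coupling in a given precompact region, the pointer variance tends to infinity in one fixed state (Theorem~\ref{thm:main}).
\item If $|\gamma|<2\tau$, then $A$ has an exact scheme with a two-valued pointer (Theorem~\ref{thm:converse}). Thus the time needed to measure $A$ is $|\gamma|/2$.
\item A measurement of the energy in an interval longer than $2\tau$ has worst-case error at least $\hbar/4\tau$ (Corollary~\ref{cor:energy}).
\end{enumerate}
In this theory, weak asymptotic schemes with divergent variance do exist. A second and more artificial theory, defined in every dimension, has none even of these (Theorem~\ref{thm:rays}). On a spacetime whose conformal time has finite range, every coupling has bounded duration, and the restriction on $\tau$ is automatic.

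The idea behind the main result is as follows. Write $T$ in terms of a free boson $\phi$. For $c\ge25$ there is a real $\beta$ such that $e^{\beta\phi}\,du$ transforms as a length element. The unitaries $U(\gamma)$ merely move this length about, and they generate the local algebras. So an operation in an interval can redistribute the length in that interval, but cannot change its total. Now prepare a state in which an enormous length sits near one point, which serves as a mark. A coupling of duration $\tau$ can delay the mark by at most $2\tau$, and cannot remove it. The pointer commutes with the outgoing position of the mark, so the induced observable cannot connect states whose marks are more than $2\tau$ apart. But $U(\gamma)$ does connect such states.

Several ingredients have a history. The free field form of $T$ is taken from Buchholz and Schulz-Mirbach~\cite{BSM}. The integrals of $e^{\beta\phi}$ are the screening charges of Liouville theory~\cite{GN}, whose positivity was emphasized by Teschner~\cite{Teschner}; our construction of them follows the pattern of multiplicative chaos~\cite{Kahane}. The final estimate is of Wigner--Araki--Yanase type~\cite{AY,Ozawa}, although here no conservation law is imposed on the coupling. To handle arbitrary couplings we transport an operator in from outside the coupling zone, in the spirit of the extension of localized endomorphisms in~\cite{LR}.

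The paper is organized as follows. \Sect\ref{sec:FV} collects what we need from the FV framework, and \Sect\ref{sec:rays} gives the simple counterexample in every dimension. The stress-energy tensor and its length operators are introduced in \Sect\ref{sec:vir}. The main theorem is proved in \Sect\ref{sec:main} and its converse in \Sect\ref{sec:converse}. \Sect\ref{sec:interp} gives the physical interpretation and \Sect\ref{sec:discussion} concludes. Two constructions are deferred to appendices.

\section{Measurement schemes of finite duration}\label{sec:FV}

Let $M=(t_-,t_+)\times\R^d$ carry the Minkowski metric, where $-\infty\le t_-<0<\tau<t_+\le\infty$, and let $S_\tau=(0,\tau)\times\R^d$. Thus $M$ is Minkowski spacetime or a horizontal strip in it. A \emph{region} is a nonempty open causally convex set with finitely many components. The causal complement of a set $C$ is $C^\perp$, and its Cauchy development is $D(C)$. If $\Sigma\subset\R^d$ is bounded and open with finitely many components, we put $O_t(\Sigma)=D(\{t\}\times\Sigma)$ and write $\Sigma^r$ for the open $r$-neighbourhood of $\Sigma$. For compact $C$ we will use the following fact:
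\begin{equation}\label{eq:hull}
\text{an inextendible causal curve that misses }C^\perp\text{ meets }J^+(C)\cap J^-(C).
\end{equation}
Indeed, such a curve is connected, is covered by the closed sets $J^\pm(C)$, and lies in neither of them.

Following~\cite{FV}, a \emph{theory} is a net $O\mapsto\A(O)$ of unital $*$-algebras with isotony, Einstein causality, the time-slice property and the \emph{Haag property}. The last of these says that if $C$ is a compact subset of a connected region $L$, then every element that commutes with $\A(O)$ for all regions $O\subset C^\perp$ lies in $\A(L)$.

Let $\A$ be the system, $\Pp$ a probe theory and $\U=\A\otimes\Pp$. A coupled theory $\C$ with compact \emph{coupling zone} $K$ comes with isomorphisms $\chi_O:\U(O)\to\C(O)$, compatible with inclusions, for the regions $O$ disjoint from $J^+(K)\cap J^-(K)$. The regions $M^\pm=M\setminus J^\mp(K)$ contain Cauchy surfaces, and $\Theta=\chi_{M^-}^{-1}\circ\chi_{M^+}$ is the scattering automorphism of $\U(M)$. A probe state $\sigma$ and a pointer $B\in\Pp(M)$ complete the \emph{measurement scheme}, which induces
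\[
\varepsilon_\sigma(B)=\eta_\sigma(\Theta(1\otimes B)),\qquad \eta_\sigma(X\otimes Y)=\sigma(Y)X .
\]
For $B=B^*$, the variance of the readings in a system state $\omega$ is
\begin{equation}\label{eq:var}
\omega(\varepsilon_\sigma(B^2))-\omega(\varepsilon_\sigma(B))^2 .
\end{equation}

\begin{mydef}
A scheme has \emph{coupling in $N$} if $K\subset N$, and \emph{duration $\tau$} if $K\subset S_\tau$. As in~\cite{FJR}, an \emph{asymptotic measurement scheme} for $A$ is a net of schemes whose induced elements converge to $A$ in a given topology. It is \emph{Hermitian} if all its pointers are. The probe, coupling and probe state may vary along the net.
\end{mydef}

Three conventions will be in force.
\begin{enumerate}
\item The tensor products may be algebraic, as in~\cite{FV}, in which case the pointer may be unbounded. Alternatively, the algebras of the regions $O_t(\Sigma)$ may be completed to $C^*$-algebras with the minimal tensor product, or to von Neumann algebras with the spatial one. In the last case $\sigma$ is normal on each of these algebras. Our negative results hold in all these settings.
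\item An element is \emph{local} if it belongs to the algebra of some $O_0(\Sigma)$. Pointers are always local. If $K\subset O_0(\Sigma)$, then $\Theta$ restricts to an automorphism of $\U(O_0(\Sigma))$, by the result of~\cite{FV} quoted in the next proof. In the completed settings it is therefore continuous or normal, respectively, on each such algebra.
\item Suppose that the system is represented on a Hilbert space $\F$, locally normally in the von Neumann setting. Let $(\mathcal H_\sigma,\Omega_\sigma)$ be the GNS data of $\sigma$ on the local probe elements. The local elements of $\U$ act on $\F\otimes\mathcal H_\sigma$, and so do the operators $X\otimes1$ for bounded $X$ on $\F$, which we write simply as $X$. In the algebraic setting they act on the algebraic tensor product of $\F$ with the GNS pre-Hilbert space, which they leave invariant. Operator relations are meant in this representation.
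\end{enumerate}

The next lemma contains everything that the negative results use about the coupling.

\begin{lem}\label{lem:FV}
Every scheme of duration $\tau$ has the following properties.
\begin{enumerate}
\item[(i)] $\Theta$ acts trivially on $\U(O)$ if $O\subset K^\perp$.
\item[(ii)] $\Theta\,\U(O_\tau(\Sigma))\subset\U(O_0(\Sigma^\tau))$ and $\Theta^{-1}\U(O_0(\Sigma))\subset\U(O_\tau(\Sigma^\tau))$.
\item[(iii)] Let $L$ be a connected region containing $K$. A bounded operator on $\F$ that commutes with $\A(L)$ also commutes with $\Theta(1\otimes B)$ for every local $B$.
\end{enumerate}
\end{lem}

\begin{proof}
Proposition~3.1 of~\cite{FV} states (i). It also states that $\Theta\,\U(L^+)\subset\U(L^-)$ whenever $L^\pm\subset M^\pm$ are open and causally convex with $L^+\subset D(L^-)$. Take $L^+=O_\tau(\Sigma)\cap M^+$ and $L^-=O_0(\Sigma^\tau)\cap M^-$. The time-slice property then gives the first inclusion in (ii), and the second is its time reverse.

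For (iii), let $b,b'$ be local probe elements. By (i), the element $\eta_\sigma\big((1\otimes b')\,\Theta(1\otimes B)\,(1\otimes b)\big)$ commutes with $\A(O)$ for every region $O\subset K^\perp$. By the Haag property it lies in $\A(L)$. Hence all matrix elements of the commutator in question vanish.
\end{proof}

\section{A counterexample in every dimension}\label{sec:rays}

We begin with a theory in which the mark described in the introduction is visible directly. Let $\mathcal N$ be the set of light rays, i.e., inextendible null geodesics, and let $\mathcal N(O)$ consist of those that meet $O$. Let $\Pi(O)$ be the group of finitely supported permutations of $\mathcal N(O)$, and $\mathcal R(O)$ its reduced $C^*$-algebra. The group is locally finite, so each of its unitary representations extends to $\mathcal R(O)$.

A light ray meets a region in a connected set. The definition therefore makes sense on all globally hyperbolic spacetimes and gives a locally covariant theory in the sense of~\cite{BFV}. Einstein causality holds because no ray meets two causally disjoint regions. The time-slice property holds because $\mathcal N(O)=\mathcal N(D(O))$.

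For the Haag property, suppose that $X$ commutes with $\mathcal R(O)$ for all regions $O\subset C^\perp$. Its Fourier coefficients are square summable and constant on the orbits of $\Pi(O)$ under conjugation. The orbit of a permutation that moves a ray in $\mathcal N(O)$ is infinite. So $X$ is supported on permutations that fix every ray meeting $C^\perp$. By~\eqref{eq:hull} these belong to $\Pi(L)$, for any region $L\supset C$. Hence $X$ is fixed by the conditional expectation onto $\mathcal R(L)$.

We represent the theory by permutation matrices on $\F=\ell^2(\mathcal N)$, with standard basis $(\delta_n)$.

\begin{theo}\label{thm:rays}
Let the rays $n,n'$ cross $t=0$ at points more than $4\tau$ apart. Let $A$ be the transposition $(n\,n')$, and let $\omega_\pm$ be the vector states of $(\delta_n\pm\delta_{n'})/\sqrt2$. Then $\omega_\pm(A)=\pm1$, but
\[
\omega_+(\varepsilon_\sigma(B))=\omega_-(\varepsilon_\sigma(B))
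\]
for every scheme of duration $\tau$. In particular, $A$ has no asymptotic measurement scheme of duration $\tau$ in any topology for which $\omega_\pm$ are continuous.
\end{theo}

\paragraph*{Remark:} $A$ is Hermitian, and is localized in every region that meets both rays. Such a region can be chosen connected, precompact and contained in $S_\tau$.

\begin{proof}
Write $e_n$ for the projection onto $\delta_n$. By symmetry between $n$ and $n'$, it suffices to prove that $e_{n'}\Theta(1\otimes B)e_n=0$.

Let $L\supset K$ be a connected precompact region. Choose rays $m,m'$ that miss $L$, so that the four rays cross $t=0$ at mutual distances greater than $4\tau$. By Lemma~\ref{lem:FV}(iii), $e_m$ commutes with $\Theta(1\otimes b)$ for every local $b$. Let $\Sigma$ be the union of two small balls about the crossing points of $n$ and $m$, and define $\Sigma'$ likewise for $n'$ and $m'$. We may assume that $\Sigma^{2\tau}$ and $\Sigma'^{\,2\tau}$ are disjoint. Let $P$ and $P'$ project onto the rays that cross $t=0$ in these two sets. Then $P'P=0$, $e_m\le P$ and $e_{m'}\le P'$.

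By Lemma~\ref{lem:FV}(ii), $(n\,m)=\Theta(Y)$ and $(n'\,m')=\Theta(Y')$ for some $Y\in\U(O_\tau(\Sigma^\tau))$ and $Y'\in\U(O_\tau(\Sigma'^{\,\tau}))$. Since $e_n=(n\,m)e_m(n\,m)$, and likewise for $n'$, it is enough to show that
\[
e_{m'}\,\Theta\big(Y'(1\otimes B)Y\big)\,e_m=0
\]
for all $Y,Y'$ in these two algebras. By linearity and continuity we may take $Y=X\otimes b$ and $Y'=X'\otimes b'$. The left-hand side is then $e_{m'}\Theta(X')\Theta(X)e_m\,\Theta(1\otimes b'Bb)$. Using Lemma~\ref{lem:FV}(ii) again, $\Theta(X)$ lies in $\U(O_0(\Sigma^{2\tau}))$ and so commutes with $P$. Similarly $\Theta(X')$ commutes with $P'$. Therefore
\[
e_{m'}\Theta(X')\Theta(X)e_m=e_{m'}\Theta(X')P'P\,\Theta(X)e_m=0 . \qedhere
\]
\end{proof}

This settles the question as far as the axioms of~\cite{FV} and~\cite{BFV} go. One may object, however, that the example was made for the purpose, and that no spectrum condition has been imposed. We therefore turn to a standard theory with a positive energy vacuum.

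\section{The stress-energy tensor and its length operators}\label{sec:vir}

\subsection{The Virasoro net}

From now on $d=1$ and $u=t-x$. Let $G(z)=-\log(iz)$ for $\im z\le0$, and let $\F$ be the Fock space of the chiral free boson, with vacuum $\Omega$. The self-adjoint fields $\phi(k)$ are labelled by real $k\in C_c^\infty(\R)$ with $\int k=0$. Their two-point function is
\[
w(k,l)=\iint k(u)\,l(v)\,G(u-v)\,du\,dv .
\]
For real $h\in C_c^\infty(\R)$, the Weyl operator $W(h)=e^{i\phi(h')/2\pi}$ obeys $W(h)^*\phi(k)W(h)=\phi(k)+\int hk$.

Let $\Diff(I)$ be the group of diffeomorphisms with compact support in the open interval $I$, and fix $\kappa>0$. We use the following known facts; see~\cite{Segal}, \cite[\Sect4]{BSM}, \cite[\Sect5.3]{CLTW} and~\cite[\Sect3.2]{Tanimoto}. There is a projective unitary representation $U$ of $\Diff(\R)$ on $\F$ with
\begin{equation}\label{eq:U}
U(\gamma)\phi(k)U(\gamma)^*=\phi(\gamma_*k)+\kappa\int k\log\gamma',\qquad \gamma_*k=(k\circ\gamma^{-1})\,(\gamma^{-1})' .
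\end{equation}
Up to a phase, the flow $\exp(sf)$ of a vector field $f$ is represented by $e^{isT(f)}$, where
\[
T=\frac1{4\pi}:\!\phi'^{\,2}\!:-\frac{\kappa}{2\pi}\phi''
\]
is a stress-energy tensor of central charge $c=1+12\kappa^2$. The von Neumann algebras $\V(I)=U(\Diff(I))''$, for bounded $I$, form a net isomorphic to the restriction to $\R$ of the Virasoro net with this central charge. Like every conformal net, the Virasoro net consists of factors. On the circle $\R\cup\{\infty\}$ it satisfies locality, Haag duality and additivity for covers by open intervals~\cite{GF,FJ}. The phases of the $U(\gamma)$ may be chosen arbitrarily in what follows.

We write $I\Subset J$ if $I$ has compact closure in $J$.

\begin{lem}\label{lem:net}
Let $s:M\to\R$ be a surjective submersion whose level sets are inextendible causal curves. Let $\A_s(O)$ be the $*$-algebra generated by the $\V(I)$ with $I\Subset s(O)$. Then $\A_s$ is a theory.
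\end{lem}

\begin{proof}
Isotony is clear. Causally disjoint regions have disjoint images under $s$, and $s(D(O))=s(O)$. This gives Einstein causality and the time-slice property.

For the Haag property, choose an interval $[p,q]\subset s(L)$ containing $s(J^+(C)\cap J^-(C))$. By~\eqref{eq:hull}, each point outside $[p,q]$ lies in $s(O)$ for some region $O\subset C^\perp$. Suppose that $X\in\V((-R,R))$ commutes with all these $\A_s(O)$. By locality it also commutes with the algebra of the arc through $\infty$ complementary to $[-R,R]$. By additivity it commutes with the algebra of the arc complementary to $[p,q]$. Haag duality gives $X\in\V((p,q))\subset\A_s(L)$.
\end{proof}

Our system is $\A=\A_u$. A state is \emph{locally normal} if it is normal on each $\V(I)$, and \emph{weak} convergence means convergence in every locally normal state. All elements induced with coupling in a given precompact region lie in a single $\V(I)$, by the Haag property. There, weak convergence is convergence in the weak operator topology of the vacuum representation, since the vacuum is separating.

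\subsection{Length operators}

Suppose now that $c\ge25$, i.e., $\kappa\ge\sqrt2$. Then $\beta=\kappa-\sqrt{\kappa^2-2}$ satisfies
\begin{equation}\label{eq:beta}
0<\beta\le\sqrt2,\qquad \beta\kappa-\tfrac12\beta^2=1 .
\end{equation}
The second relation says that $:\!e^{\beta\phi}\!:$ has conformal weight one. The following lemma, proved in Appendix~\ref{app:Q}, makes sense of $\int f:\!e^{\beta\phi}\!:$ on a half-line.

\begin{lem}\label{lem:Q}
Let $c\ge25$. For nonnegative, nonzero $f\in C_c^\infty((0,\infty))$ there are nonzero positive self-adjoint operators $Q(f)$ on $\F$ with the following properties.
\begin{enumerate}
\item[(i)] If $f\le g$, then $Q(f)\le Q(g)$ in the sense of quadratic forms.
\item[(ii)] $U(\gamma)Q(f)U(\gamma)^*=Q(f\circ\gamma^{-1})$ for $\gamma\in\Diff((0,\infty))$.
\item[(iii)] If $h\in C_c^\infty((0,\infty))$ equals a real constant $\Lambda$ near $\supp f$, then $W(h)^*Q(f)W(h)=e^{\beta\Lambda}Q(f)$.
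\end{enumerate}
\end{lem}

These operators are only auxiliary, and need not be observables of the system. We will use the bounded versions
\[
E(f)=Q(f)\,(Q(f)+\lambda)^{-1},
\]
where $\lambda>0$ is a parameter. They satisfy $0\le E(f)\le1$, and $f\le g$ implies $E(f)\le E(g)$~\cite[Theorem~VI.2.21]{Kato}. By (ii), $E(f)$ commutes with the whole von Neumann algebra $\V(I)$ whenever $f$ is constant on $I\subset(0,\infty)$.

\section{Observables without measurement schemes}\label{sec:main}

\begin{theo}\label{thm:main}
Let $c\ge25$, let $\gamma\in\Diff(\R)$ satisfy $|\gamma|>2\tau$, and put $A=\re U(\gamma)$.
\begin{enumerate}
\item[(a)] Every measurement scheme of duration $\tau$ obeys
\[
\|\varepsilon_\sigma(B)-U(\gamma)\|\ge1,\qquad \|\varepsilon_\sigma(B)-A\|\ge\tfrac12 .
\]
\item[(b)] For every precompact region $N\subset S_\tau$ there is a locally normal state in which the variance~\eqref{eq:var} tends to infinity along every Hermitian weak asymptotic measurement scheme for $A$ with coupling in $N$.
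\end{enumerate}
\end{theo}

\paragraph*{Remark:} $A$ lies in $\A(N)$ for every connected region $N$ with $\supp\gamma\subset u(N)$. So $A$ has no scheme with coupling in its own localization region, in contrast to the observables of the scalar field.

\medskip
The proof has two steps. We first show that a length measured after the coupling lies between two lengths measured before it. We then choose states that these lengths tell apart.

Fix a precompact region $N\subset S_\tau$ and put $a=2\tau+5$. After a spatial translation we may assume that $u(N)$ and $\supp\gamma$ lie in $(a+1,\infty)$. Let $\theta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $0<\delta<1$ and $y\ge3$ set
\[
f_y(u)=\theta(u)\Big(1-\theta\big(1+\tfrac{u-y}{\delta}\big)\Big),\qquad E_y=E(f_y).
\]
Thus $f_y$ equals $1$ on $[2,y]$ and vanishes beyond $y+\delta$. The operator $E_y$ increases with $y$, and
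\begin{equation}\label{eq:comm}
E_y\text{ commutes with }\V(I)\text{ if }I\subset(2,y)\text{ or }I\subset(y+\delta,\infty).
\end{equation}
For $3\le x\le y$, choose a diffeomorphism in $\Diff((x-1,y+2\delta))$ that translates $[x,x+\delta]$ onto $[y,y+\delta]$, and let $U_{x,y}$ implement it. By Lemma~\ref{lem:Q}(ii),
\begin{equation}\label{eq:transport}
U_{x,y}E_xU_{x,y}^*=E_y .
\end{equation}

We cannot apply $\Theta$ to $E_y$, which need not belong to $\U(M)$. However, $E_a$ refers only to light rays that miss the coupling zone, and we can transport it with the outgoing diffeomorphisms. For a scheme with coupling in $N$ and $y\ge a$, define
\[
\widehat E_y=\Theta(U_{a,y})\,E_a\,\Theta(U_{a,y})^* .
\]
Clearly $0\le\widehat E_y\le1$.

\begin{lem}\label{lem:sandwich}
The operator $\widehat E_y$ commutes with $\Theta(1\otimes B)$ for every local $B$. If $x\ge a$ and $y=x+2\tau+2\delta$, then
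\[
E_x\le\widehat E_y\le E_{y+2\delta}.
\]
\end{lem}

\begin{proof}
In terms of $u$, Lemma~\ref{lem:FV}(ii) says the following. If $X\in\V(I)$ and $I\Subset(p,q)$, then $\Theta(X)\in\U(O)$ and $\Theta^{-1}(X)\in\U(O')$ for regions of the form $O_t(\Sigma)$ with
\begin{equation}\label{eq:spread}
u(O)=(p-2\tau,\,q),\qquad u(O')=(p,\,q+2\tau).
\end{equation}

By~\eqref{eq:comm} and Lemma~\ref{lem:FV}(iii) with $L=\{u>a+1\}$, the operator $E_a$ commutes with $\Theta(1\otimes B)$. So does $\Theta(U_{a,y})$, because $\Theta$ is a homomorphism. This proves the first assertion.

By~\eqref{eq:spread}, $\Theta(U_{a,y})$ is localized in a region with $u$-range $(4,y+2\delta)$. By~\eqref{eq:comm} it commutes with $E_3$ and $E_{y+2\delta}$. Conjugating $E_3\le E_a\le E_{y+2\delta}$ by this unitary gives
\begin{equation}\label{eq:half}
E_3\le\widehat E_y\le E_{y+2\delta}.
\end{equation}

To improve the lower bound, let $X\in\V(I)$ with $I\Subset(2,y)$. Then $X'=U_{a,y}^*XU_{a,y}$ lies in $\V(I')$ for some $I'\Subset(2,a)$. It commutes with $E_a$. It is also fixed by $\Theta$, because the segment $\{t=\tau,\ 2<u<a\}$ and its Cauchy development lie in $K^\perp$. Hence
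\[
\Theta(X)=\Theta(U_{a,y})\,X'\,\Theta(U_{a,y})^*
\]
commutes with $\widehat E_y$. Together with the first assertion, this shows that $\widehat E_y$ commutes with $\Theta\,\U(O')$ for every region $O'$ of the form $O_t(\Sigma)$ with $u(O')\subset(2,y)$.

By~\eqref{eq:spread}, $\Theta^{-1}(U_{3,x})\in\U(O')$ with $u(O')=(2,x+2\delta+2\tau)=(2,y)$. So $U_{3,x}$ commutes with $\widehat E_y$. Conjugating the first inequality of~\eqref{eq:half} by $U_{3,x}$ and using~\eqref{eq:transport}, we obtain $E_x\le\widehat E_y$.
\end{proof}

\begin{lem}\label{lem:WAY}
For every $\nu>0$ there are unit vectors $\psi,\xi\in\F$ such that
\begin{equation}\label{eq:Umatrix}
\ip{\xi}{U(\gamma)\psi}=1,\qquad |\ip{\xi}{U(\gamma)^*\psi}|\le2\nu,
\end{equation}
and such that every scheme with coupling in $N$ obeys
\begin{equation}\label{eq:WAY}
|\ip{\xi}{\varepsilon_\sigma(B)\psi}|\le\nu\Big(\ip{\psi}{\varepsilon_\sigma(B^*B)\psi}^{1/2}+\ip{\xi}{\varepsilon_\sigma(BB^*)\xi}^{1/2}\Big).
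\end{equation}
\end{lem}

\begin{proof}
The assertion is unchanged if we exchange $\gamma$ with $\gamma^{-1}$, $\psi$ with $\xi$ and $B$ with $B^*$. We may therefore assume that $\gamma(q)<q-2\tau$ for some $q$. Choose $\delta$ and $x$ with $\gamma(q)<x$ and $x+2\tau+5\delta<q$, and put
\[
y=x+2\tau+2\delta,\qquad z=y+2\delta .
\]
Note that $x>\gamma(q)>a$. Take an open interval $J\ni q$ with $J\subset(z+\delta,\infty)$ and $\gamma(J)\subset(a,x)$. Let $g\in C_c^\infty(J)$ be nonzero with $0\le g\le1$, and let $h\in C_c^\infty(J)$ be real and equal to $1$ near $\supp g$. Let $\psi_0$ be a unit vector orthogonal to $\ker Q(g)$, and set
\[
\psi=W(\Lambda h)\psi_0,\qquad \xi=U(\gamma)\psi .
\]

Since $h$ vanishes near $\supp f_z$, Lemma~\ref{lem:Q}(iii) gives $\ip{\psi}{E_z\psi}=\ip{\psi_0}{E_z\psi_0}$. This is independent of $\Lambda$ and tends to zero as $\lambda\to\infty$. Fix $\lambda$ so that it is at most $\nu^2$. Next, $g\circ\gamma^{-1}\le f_x$, so Lemma~\ref{lem:Q} gives
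\[
\ip{\xi}{E_x\xi}\ge\ip{\psi}{E(g)\psi}=\big\langle\psi_0,\,Q(g)\big(Q(g)+\lambda e^{-\beta\Lambda}\big)^{-1}\psi_0\big\rangle .
\]
The right-hand side tends to $1$ as $\Lambda\to\infty$. We can thus fix $\Lambda$ so that
\begin{equation}\label{eq:marks}
\ip{\psi}{E_z\psi}\le\nu^2,\qquad \ip{\xi}{(1-E_x)\xi}\le\nu^2 .
\end{equation}
None of these choices depends on the scheme.

Below we use that $\|E\zeta\|^2\le\ip{\zeta}{E\zeta}$ whenever $0\le E\le1$. Since $\gamma(x+\delta)<\gamma(q)<z$, we have $f_x\circ\gamma^{-1}\le f_z$, and so $U(\gamma)E_xU(\gamma)^*\le E_z$. Hence
\[
|\ip{\xi}{U(\gamma)^*\psi}|\le\|(1-E_x)\xi\|+\|E_xU(\gamma)^*\psi\|\le2\nu,
\]
which proves~\eqref{eq:Umatrix}.

Finally, put $\Psi=\psi\otimes\Omega_\sigma$, $\Xi=\xi\otimes\Omega_\sigma$ and $\widetilde B=\Theta(1\otimes B)$. Lemma~\ref{lem:sandwich} and~\eqref{eq:marks} give $\|\widehat E_y\Psi\|\le\nu$ and $\|(1-\widehat E_y)\Xi\|\le\nu$. As $\widehat E_y$ commutes with $\widetilde B$,
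\[
\ip{\xi}{\varepsilon_\sigma(B)\psi}=\ip{\Xi}{\widetilde B\Psi}
=\ip{(1-\widehat E_y)\Xi}{\widetilde B\Psi}+\ip{\widetilde B^*\Xi}{\widehat E_y\Psi}.
\]
The Cauchy--Schwarz inequality now gives~\eqref{eq:WAY}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Given the scheme, choose a precompact region $N$ with $K\subset N\subset S_\tau$. The elements $\varepsilon_\sigma(B^*B)$ and $\varepsilon_\sigma(BB^*)$ belong to the system algebra, so they are bounded even if $B$ is not. The left-hand side of~\eqref{eq:WAY} therefore tends to zero with $\nu$. On the other hand, \eqref{eq:Umatrix} gives $\ip{\xi}{U(\gamma)\psi}=1$ and $|\ip{\xi}{A\psi}|\ge\frac12-\nu$. Both bounds follow.

(b) For $n\ge1$, let $\psi_n,\xi_n$ be the vectors of Lemma~\ref{lem:WAY} for $\nu=4^{-n}$. Define a locally normal state by
\[
\omega(X)=\sum_{n\ge1}2^{-n-1}\big(\ip{\psi_n}{X\psi_n}+\ip{\xi_n}{X\xi_n}\big).
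\]
Let $(\varepsilon_\alpha,B_\alpha)$ be a Hermitian weak asymptotic scheme for $A$ with coupling in $N$. By~\eqref{eq:WAY},
\[
\omega(\varepsilon_\alpha(B_\alpha^2))\ge2^{-n-2}\,16^{n}\,|\ip{\xi_n}{\varepsilon_\alpha(B_\alpha)\psi_n}|^2 .
\]
By polarization, the matrix element converges to $\ip{\xi_n}{A\psi_n}$, whose modulus is at least $\frac14$. Hence $\liminf_\alpha\omega(\varepsilon_\alpha(B_\alpha^2))\ge8^n/64$ for every $n$. Since $\omega(\varepsilon_\alpha(B_\alpha))$ converges, the variance tends to infinity.
\end{proof}

\section{Sharpness of the threshold}\label{sec:converse}

We now show that the constant $2\tau$ cannot be lowered, and that Theorem~\ref{thm:main}(b) is not vacuous. In this section $c>1$ is arbitrary, $I=(a,b)$ is any bounded interval, and
\[
N=\{0<t<\tau,\ a-1<u<b+1\}.
\]

\begin{theo}\label{thm:converse}
\begin{enumerate}
\item[(a)] If $\gamma\in\Diff(I)$ and $|\gamma|<2\tau$, then $\re U(\gamma)$ is induced by a scheme with coupling in $N$ whose pointer satisfies $B=B^*$ and $B^2=1$.
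\item[(b)] Every Hermitian element of $\V(I)$ has a Hermitian weak asymptotic measurement scheme with coupling in $N$.
\end{enumerate}
The pointers can be localized in any region $L$ with $N\subset D(L)$.
\end{theo}

The schemes let an $m$-level probe decide how much the system is delayed. Call $\gamma\in\Diff(I)$ a \emph{delay} if $0\le\gamma(u)-u<2\tau$ for all $u$, and write $e_{jk}$ for the matrix units of $M_m(\mathbb C)$. The coupled theory is constructed in Appendix~\ref{app:C}.

\begin{lem}\label{lem:delay}
Let $\gamma_1,\dots,\gamma_m$ be delays. There is a probe with $\Pp(L)=M_m(\mathbb C)$ whenever $[a,b]\subset u(L)$, and a coupled theory with coupling zone in $N$, such that
\[
\Theta(X)=Z^*XZ,\qquad Z=\sum_jU(\gamma_j)\otimes e_{jj}.
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
With the probe state $\sigma(e_{jk})=1/m$, Lemma~\ref{lem:delay} gives
\begin{equation}\label{eq:induced}
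\varepsilon_\sigma(e_{jk})=\tfrac1m\,U(\gamma_j)^*U(\gamma_k).
\end{equation}

We claim that every $\gamma\in\Diff(I)$ with $|\gamma|<2\tau$ has the form $\gamma_1^{-1}\gamma_2$ for two delays. The function $F(u)=\max\{u,\gamma^{-1}(u)\}$ is Lipschitz, with slope bounded below by a positive constant. Convolve it with a narrow even mollifier, and add a small multiple of a cutoff function supported in $I$. This gives $\gamma_1\in\Diff(I)$ with
\[
F\le\gamma_1<F+2\tau-|\gamma| .
\]
Both $\gamma_1(u)-u$ and $\gamma_1(u)-\gamma^{-1}(u)$ then lie in $[0,2\tau)$. So $\gamma_1$ and $\gamma_2=\gamma_1\gamma$ are delays, as claimed. Part (a) follows from~\eqref{eq:induced} with $m=2$ and $B=\zeta e_{12}+\bar\zeta e_{21}$, for a suitable phase $\zeta$.

Let $\mathcal X$ be the linear span of the $U(\gamma)$ with $\gamma\in\Diff(I)$ and $|\gamma|<2\tau$. Using two probe levels for each term, \eqref{eq:induced} shows that every element of $\mathcal X$ is induced with coupling in $N$. Taking real parts gives Hermitian pointers for Hermitian elements. As $\mathcal X$ is closed under adjoints, it remains to prove that it is weakly dense in $\V(I)$.

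Suppose that a normal functional $\varphi$ vanishes on $\mathcal X$, and let $f_1,\dots,f_n\in C_c^\infty(I)$ be nonnegative. The function
\[
(s_1,\dots,s_n)\mapsto\varphi\big(e^{is_1T(f_1)}\cdots e^{is_nT(f_n)}\big)
\]
vanishes near the origin. Each $T(f_j)$ is bounded below, by the quantum energy inequality of~\cite{FH}. In each variable, the function is thus the continuous boundary value of a function holomorphic in the upper half-plane. Treating one variable at a time, we find that it vanishes identically. The flows of nonnegative vector fields generate a nontrivial normal subgroup of $\Diff(I)$, and this group is simple~\cite[Chapter~2]{Banyaga}. So $\varphi$ vanishes on $U(\Diff(I))$, whose span is a weakly dense $*$-subalgebra of $\V(I)$. Hence $\varphi=0$.
\end{proof}

\section{Physical interpretation}\label{sec:interp}

Mandrysch and Navascu\'es stressed that estimating an expectation value from many runs is not the same as performing a measurement~\cite{MN}. Our results show that causality can allow the first and forbid the second. Let $c\ge25$ and $|\gamma|>2\tau$. By Theorem~\ref{thm:converse}(b), the expectation value of $A=\re U(\gamma)$ can be estimated by couplings of duration $\tau$. Yet by Theorem~\ref{thm:main}, the two-outcome measurement with effects $\frac12(1\pm A)$ cannot be performed in that time. With coupling in a given precompact region it cannot even be weakly approximated, since its pointers would have norm at most one. The variance~\eqref{eq:var} is the quantity that fixes the number of runs in~\cite[\Sect7]{FJR}. For the scalar field, its divergence in the schemes of that paper can be avoided~\cite{Fewster}. Here it cannot.

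The obstruction applies to the energy itself. Let $H=T(f)$ be the energy weighted by a real test function $f$. Take a probe given by von Neumann algebras, and read it with a positive operator valued measure $\mathsf M$ on $\R$ that has values in a local algebra. Following Werner~\cite{Werner}, we quantify the error by
\[
\Delta H=\sup_F\Big\|\varepsilon_\sigma\Big(\int F\,d\mathsf M\Big)-F(H)\Big\| ,
\]
where $F$ runs over the bounded real functions with Lipschitz constant at most one. This is the Wasserstein distance between the distribution of the readings and that of $H$, in the worst case over system states.

\begin{corol}\label{cor:energy}
Let $c\ge25$, and let $f=1$ on an interval of length greater than $2\tau$. Every measurement of duration $\tau$ obeys
\[
\tau\,\Delta H\ge\tfrac14\qquad(\hbar=1).
\]
\end{corol}

\begin{proof}
For $s>2\tau$, the flow $\exp(sf)$ moves some point by more than $2\tau$. Apply Theorem~\ref{thm:main}(a) with $B=\int e^{isz}\,d\mathsf M(z)$. The real and imaginary parts of $e^{isz}$ have Lipschitz constant $s$, so
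\[
1\le\|\varepsilon_\sigma(B)-e^{isH}\|\le2s\,\Delta H .
\]
Now let $s$ decrease to $2\tau$.
\end{proof}

A relation of this kind was proposed by Landau and Peierls~\cite{LP}. Aharonov and Bohm showed that it fails in quantum mechanics~\cite{AB}. It has since been recovered under further restrictions on the experimenter, for instance that the Hamiltonian is unknown~\cite{AMP} or that time is read from an internal clock~\cite{AR}. In Corollary~\ref{cor:energy} the Hamiltonian is known, time is external, and the probe and the strength of the coupling are unrestricted. The only constraint is that the coupled theory is local and causal.

Two extensions are immediate. First, the results persist if the system is tensored with any other theory, such as the left-moving component of the stress-energy tensor. One regards the extra factor, in any locally normal state, as part of the probe.

Second, if $M$ is a strip of finite height, then every compact coupling zone lies in a time translate of some $S_\tau$ with $\tau$ less than that height. Theorems~\ref{thm:rays} and~\ref{thm:main}(a) then apply to \emph{all} FV schemes. For example, the universal cover of two-dimensional de Sitter spacetime is conformal to a strip of height $\pi$, and $\A$ depends only on the causal structure. On that spacetime, if $|\gamma|>2\pi$, no scheme at all induces an observable at distance less than $\frac12$ from $\re U(\gamma)$.

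\section{Discussion and Outlook}\label{sec:discussion}

There is no analogue of the Stinespring theorem for general QFTs with locally coupled probes. Under the general axioms, even weak asymptotic measurability can fail. For the Virasoro net with $c\ge25$ it survives, but exact measurability, approximation in norm and approximation with bounded variance all fail. So an observable may take a definite time to measure, however thin the region in which it is localized.

This is consistent with the results for free fields. Our system sits inside the theory of a free boson, but a probe coupled to $\phi$ itself would interact with degrees of freedom that the system does not have. By Lemma~\ref{lem:Q}(iii), such a coupling can change the lengths freely. The obstruction belongs to the theory in which the stress-energy tensor is the only field available.

Three limitations should be noted. For $1<c<25$ the exponent $\beta$ is not real, positivity is lost, and we do not know whether Theorem~\ref{thm:main} holds. In four dimensions our only example is that of \Sect\ref{sec:rays}, and it would be very interesting to decide whether one exists with a positive energy vacuum. Finally, the probe used in \Sect\ref{sec:converse} obeys all the FV axioms but is idealized, and we have not realized it by a Lagrangian field. This last point does not affect the negative results, which cover every probe.

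\appendix

\section{Proof of Lemma~\ref{lem:Q}}\label{app:Q}

\paragraph{Regularization.}
Let $\mathcal D$ be the span of the vectors $U(\gamma)^*W(h)\Omega$, with $\gamma\in\Diff((0,\infty))$ and real $h\in C_c^\infty(\R)$. By~\eqref{eq:U} and the Weyl relations, $\mathcal D$ is invariant under all these $U(\gamma)$ and $W(h)$. For each fixed $\gamma$, the vectors $U(\gamma)^*W(h)\Omega$ are total in $\F$.

Only differences of $\phi$ are defined, so we fix a real $\varrho\in C_c^\infty((-\infty,0))$ with $\int\varrho=1$ as a reference. Let $\delta_\epsilon\ge0$ be an even smooth mollifier supported in $[-\epsilon,\epsilon]$, and put
\[
k_{\epsilon,u}=\delta_\epsilon(\cdot-u)-\varrho,\qquad G_\epsilon=\delta_\epsilon*\delta_\epsilon*G,\qquad
X_\epsilon(u)=\exp\big(\beta\phi(k_{\epsilon,u})-\tfrac12\beta^2G_\epsilon(0)\big).
\]
Since $G(-u)=\overline{G(u)}$ for real $u$, the number $G_\epsilon(0)$ is real. So $X_\epsilon(u)$ is a positive operator.

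Let $\psi=U(\gamma)^*W(h)\Omega$ and $\tilde\psi=U(\gamma)^*W(\tilde h)\Omega$, with the same $\gamma$. Equation~\eqref{eq:U} and the usual formulae for coherent vectors show that $\psi$ is in the domain of every $e^{\phi(k)}$, and that
\begin{align}
\ip{\tilde\psi}{e^{\phi(k)}\psi}&=\ip{\tilde\psi}{\psi}\exp\Big(\int k\,(m\circ\gamma+\kappa\log\gamma')+\tfrac12w(\gamma_*k,\gamma_*k)\Big),\label{eq:one}\\
\ip{e^{\phi(k)}\psi}{e^{\phi(l)}\psi}&=\ip{\psi}{e^{\phi(k)}\psi}\,\ip{\psi}{e^{\phi(l)}\psi}\,e^{w(\gamma_*k,\gamma_*l)}.\label{eq:two}
\end{align}
Here $m=m_h+\overline{m_{\tilde h}}$ with $m_h=\frac{i}{2\pi}G*h'$. It is a smooth function that does not depend on $\gamma$. In particular, $u\mapsto X_\epsilon(u)\psi$ is norm continuous, and $X_\epsilon(f)=\int f(u)X_\epsilon(u)\,du$ is defined on $\mathcal D$ for real $f\in C_c^\infty((0,\infty))$. It is symmetric, linear in $f$, and positive for $f\ge0$.

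As $\gamma$ is the identity on $\supp\varrho$, we have
\begin{equation}\label{eq:cov}
w(\gamma_*k_{\epsilon,u},\gamma_*k_{\epsilon,v})=G_\epsilon(u-v)+r_\epsilon(u,v),
\end{equation}
where $r_\epsilon$ is the convolution of $\delta_\epsilon\otimes\delta_\epsilon$ with the smooth function
\[
r(u,v)=-\log\frac{\gamma(u)-\gamma(v)}{u-v}-(G*\varrho)(\gamma(u))-\overline{(G*\varrho)(\gamma(v))}+C_\varrho ,\qquad C_\varrho=\int\varrho\,(G*\varrho).
\]
Thus $r_\epsilon\to r$ locally uniformly with all derivatives as $\epsilon\to0$.

\paragraph{Matrix elements.}
The first term of $r(u,u)$ is $-\log\gamma'(u)$. By~\eqref{eq:one} and~\eqref{eq:cov},
\begin{equation}\label{eq:limit}
\ip{\tilde\psi}{X_\epsilon(u)\psi}\longrightarrow\ip{\tilde\psi}{\psi}\;\gamma'(u)^{\beta\kappa-\beta^2/2}\,F(\gamma(u))
\end{equation}
locally uniformly with all derivatives, where
\[
F=\exp\Big(\beta m-\beta\int\varrho m-\beta^2\re(G*\varrho)+\tfrac12\beta^2C_\varrho\Big)
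\]
does not depend on $\gamma$. By~\eqref{eq:beta} the power of $\gamma'$ is one. A change of variables gives
\begin{equation}\label{eq:matrix}
\lim_{\epsilon\to0}\ip{\tilde\psi}{X_\epsilon(f)\psi}=\ip{W(\tilde h)\Omega}{W(h)\Omega}\int f(\gamma^{-1}(u))\,F(u)\,du .
\end{equation}

\paragraph{A uniform bound.}
By~\eqref{eq:two}, \eqref{eq:cov} and~\eqref{eq:limit},
\[
\|X_\epsilon(f)\psi\|^2=\int\Phi_\epsilon(x)\,g_\epsilon(x)\,dx,\qquad g_\epsilon=e^{\beta^2G_\epsilon},
\]
where the $\Phi_\epsilon$ are supported in a fixed compact set and are bounded in $C^3$ as $\epsilon\to0$. The function $g_\epsilon$ is holomorphic in the lower half-plane and continuous up to the real axis. Since $\re G(z)\le-\log|\im z|$, and $G_\epsilon$ is an average of real translates of $G$, we have
\[
|g_\epsilon(z)|\le|\im z|^{-\beta^2}.
\]
Extend $\Phi_\epsilon$ by $\Phi_\epsilon(x+iy)=\sum_{j=0}^2\Phi_\epsilon^{(j)}(x)(iy)^j/j!$, so that $|\partial_{\bar z}\Phi_\epsilon|=\frac14y^2|\Phi_\epsilon'''(x)|$. Stokes' theorem on the strip $-1\le y\le0$ yields
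\[
\|X_\epsilon(f)\psi\|^2\le\int|\Phi_\epsilon(x-i)|\,dx+\tfrac12\int|\Phi_\epsilon'''(x)|\,dx\int_{-1}^0|y|^{2-\beta^2}dy .
\]
This is bounded uniformly in $\epsilon$, because $\beta^2\le2$.

\paragraph{The operators.}
The vectors $X_\epsilon(f)\psi$ are bounded, and by~\eqref{eq:matrix} their inner products with a total set converge. So they converge weakly. The limit defines a symmetric operator $X(f)$ on $\mathcal D$, which is linear in $f$ and positive for $f\ge0$. For nonzero $f\ge0$, \eqref{eq:matrix} with $h=\tilde h=0$ shows that $\ip{\Omega}{X(f)\Omega}>0$.

Comparing~\eqref{eq:matrix} with its special case $\gamma=\mathrm{id}$, we find
\begin{equation}\label{eq:Xcov}
U(\gamma)X(f)U(\gamma)^*=X(f\circ\gamma^{-1})
\end{equation}
on the vectors $W(h)\Omega$. Use this identity for the diffeomorphisms $\gamma_1\gamma$ and $\gamma_1$. It shows that both sides of~\eqref{eq:Xcov} send $U(\gamma_1)^*W(h)\Omega$ to $U(\gamma_1)^*X(f\circ\gamma^{-1}\circ\gamma_1^{-1})W(h)\Omega$. So~\eqref{eq:Xcov} holds on all of $\mathcal D$.

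If $h$ is as in part (iii) of the lemma, then $\int hk_{\epsilon,u}=\Lambda$ for $u\in\supp f$ and small $\epsilon$. Hence $W(h)^*X(f)W(h)=e^{\beta\Lambda}X(f)$ on $\mathcal D$.

For $f\ge0$, let $Q(f)$ be the Friedrichs extension of $X(f)$. An inequality between closable positive forms on the common domain $\mathcal D$ passes to their closures, which gives (i). A unitary that preserves $\mathcal D$ and intertwines two positive operators on it also intertwines their Friedrichs extensions. This gives (ii) and (iii). \qed

\section{Proof of Lemma~\ref{lem:delay}}\label{app:C}

\paragraph{The nets.}
Since $\max_j|\gamma_j|<2\tau$, there are $0<t_0<t_1<\tau$ and a smooth nondecreasing function $\mu$, equal to $0$ for $t\le t_0$ and to $1$ for $t\ge t_1$, with $\mu'\max_j|\gamma_j|\le2$. Define $u_j:M\to\R$ by
\[
u=u_j+\mu(t)\big(\gamma_j(u_j)-u_j\big).
\]
The level curves of $u_j$ have velocity $1-\mu'(t)(\gamma_j(u_j)-u_j)\in[-1,1]$. So Lemma~\ref{lem:net} provides theories $\A_j=\A_{u_j}$, all with the same global algebra as $\A$.

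Say that a region $O$ has type $0$ if $u(O)$ misses $[a,b]$, type $2$ if $u(O)$ contains $[a,b]$, and type $1$ otherwise. The functions $u_j$ and $u$ agree wherever either lies outside $(a,b)$, and the components of $O$ have disjoint intervals as images. So the type is unchanged if $u$ is replaced by $u_j$, and $\A_j(O)=\A(O)$ for types $0$ and $2$.

For types $0$, $1$ and $2$ respectively, let $\Pp(O)$ consist of the scalar, the diagonal and all $m\times m$ matrices. Put
\[
\C(O)=\A(O)\otimes\Pp(O)\quad\text{for types }0,2,\qquad
\C(O)=\bigoplus_j\A_j(O)\otimes e_{jj}\quad\text{for type }1 .
\]
Isotony and the time-slice property of $\Pp$ and $\C$ are clear. So is Einstein causality, because a region causally disjoint from one of type $2$ has type $0$.

For the Haag property, enlarge the compact set $C\subset L$ so that it is connected and causally convex. Then $C^\perp$ is a region, and $u(L)\cup u(C^\perp)=\R$ by~\eqref{eq:hull}. Let $X$ commute with $\C(C^\perp)$.
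\begin{itemize}
\item If $C^\perp$ has type $0$, then $L$ has type $2$, and the entries of $X$ lie in $\A(L)$.
\item If $C^\perp$ has type $1$, then $L$ has type $1$ or $2$, and $X$ is diagonal with $j$th entry in $\A_j(L)$.
\item If $C^\perp$ has type $2$, then $X=X_0\otimes1$ with $X_0\in\A_j(L)$ for all $j$.
\end{itemize}
Here we used the Haag property of $\A$ and the $\A_j$. In each case $X\in\C(L)$. The same argument, with scalar entries, applies to $\Pp$.

\paragraph{The identifications.}
The set $K=\{t_0\le t\le t_1,\ a\le u\le b\}\subset N$ is compact and causally convex. Let $K^+$ and $K^-$ be the parts of $\{a\le u\le b\}$ above and below it, and let $O$ be a region disjoint from $K$.

If $O$ misses $K^+$, then $u_j=u$ on $O$. So $\C(O)=\U(O)$, and we take $\chi_O=\mathrm{id}$. If $O$ misses $K^-$, then $u_j=\gamma_j^{-1}\circ u$ on $O$. So $\C(O)=Z^*\U(O)Z$, and we take $\chi_O(X)=Z^*XZ$. If $O$ misses both, it has type $0$ and the two prescriptions agree.

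A connected $O$ cannot meet both $K^+$ and $K^-$. Indeed, by causal convexity the sets $u(O\cap K^\pm)$ are disjoint. They are also relatively open in the interval $u(O)\cap[a,b]$, which they cover. So a region that meets both is disconnected and has type $1$. For such a region, $\A(O)$ and $\A_j(O)$ are the algebraic tensor products of the algebras of its components, since commuting factors are algebraically independent. We define $\chi_O$ on each diagonal entry as the tensor product of the maps for the components.

These isomorphisms are compatible with inclusions. Since $M^-$ misses $K^+$ and $M^+$ misses $K^-$, the scattering map is $\Theta(X)=Z^*XZ$. \qed

\end{document}
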